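# Convergence, Uniqueness, and Misspecification in Iterated GMM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterated GMM is meant to free the efficient GMM estimand from the choice of first-step weight, but it is known to be well defined only under mild misspecification. This paper shows that some such restriction is unavoidable for the ordinary iteration, and that one added term removes the need for it. In linear models we add to the moment covariance a measure of the dispersion of the estimates across moments, with multiplier $\kappa$. Ordinary iterated GMM has $\kappa=0$. The iteration converges to a unique limit, from every initial weight and in every nondegenerate linear model, if and only if $\kappa\ge1$. More precisely, the threshold is $\kappa=\tau^2$, where $\tau<1$ measures how much the optimal weight varies with the parameter. At $\kappa=0$ the updating map can approximate any continuous function, even with valid instruments. At $\kappa=1$ the limit uniquely minimizes a quasi-convex extension of the continuously updating criterion. The estimator is efficient under correct specification, and Wald inference is valid uniformly over the degree of misspecification. We also give a globally convergent weight iteration for nonlinear models.

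## 1 Introduction

When overidentifying restrictions fail, the weight matrix determines what GMM estimates (Hall and Inoue, 2003; Andrews, Chen, and Tecchio, 2025). Under heterogeneous treatment effects it determines whose effects are averaged (Chow and Kasahara, 2026). The efficient weight of Hansen (1982) does not settle the matter, because it is evaluated at a first-step estimate whose limit depends on an arbitrary initial weight. The usual remedy is to iterate (Hansen, Heaton, and Yaron, 1996). This works only if the iteration converges to a limit that does not depend on where it started.

Existing theory guarantees this when misspecification is small. Building on Dominitz and Sherman (2005), Hansen and Lee (2021) prove that the updating map is a contraction under a bound on the population moments, which they call mild misspecification. Bravo (2026) extends their theory to nonparametric models under an analogous bound. Yu and Lee (2026) derive sensitivity and informativeness diagnostics for iterated GMM. They assume a local contraction, and their convergence result requires a first step near the fixed point. These results do not say what happens when a model fails badly. Nor do they say whether another efficient iteration would be free of the restriction.

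This paper answers both questions. For linear moments with Jacobian $G$, let $J$ be the minimized criterion under the weight $W$. The matrix $J(G'WG)^{-1}$ measures how much the moments disagree about the parameter. The ordinary iteration evaluates the moment covariance at the current estimate. We instead average it over a distribution centered at that estimate, with covariance $\kappa J(G'WG)^{-1}$. The change costs one matrix sum per step and disappears under correct specification.

Our first result is a sharp threshold. The iteration is a global contraction if $\kappa>\tau^2$, where $\tau\in[0,1)$ depends only on second moments of the data (Theorem 1). If $\kappa<\tau^2$, it can have several limits or none (Theorem 2). Thus $\kappa=1$ is the smallest value that works in every model, and its convergence rate involves neither the size of the misspecification nor the strength of identification. The ordinary iteration, by contrast, can mimic any continuous map (Theorem 3).

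Second, the case $\kappa=1$ reconciles iteration with continuous updating (CUGMM). In general the two procedures have different estimands, and either estimand may be non-unique. Once parameter values are replaced by distributions over them, the two procedures have the same unique solution (Proposition 1).

Third, the new pseudo-true value is an analytic function of the first two moments of the data. We derive its influence function and prove that Wald intervals are valid uniformly over the degree of misspecification (Theorem 4). Theorem 5 extends global convergence of the weight to nonlinear models.

The main tool is the contraction theorem of Birkhoff (1957) for Hilbert's projective metric; see Lemmens and Nussbaum (2012). It has been combined with inversion in matrix and operator scaling (Franklin and Lorenz, 1989; Georgiou and Pavon, 2015). We borrow from Kent and Tyler (1991) the device of storing location and dispersion in one positive definite matrix. Our threshold parallels the fact that the Cauchy likelihood can be multimodal in location but is unimodal in location and scale (Copas, 1975). Multiple roots are also familiar from the common-mean problem (Buot, Hoşten, and Richards, 2007), and the added term resembles the random-coefficient covariance of Swamy (1970). Moreira, Newey, and Sharifvaghefi (2026) compute the global minimum of the CUGMM criterion algebraically, whereas we relax that criterion. To our knowledge, the iteration and the threshold are new.

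Section 2 defines the iteration, and Section 3 studies its convergence. Section 4 treats inference and Section 5 nonlinear moments. Section 6 concludes. Proofs are in the Appendix.

## 2 Framework

### 2.1 Setup and Definitions

Until Section 5 the moment function is linear:
$$g(X_i,\theta)=a_i+G_i\theta=\Gamma_i\,c(\theta),\qquad \Gamma_i=(a_i,G_i),\qquad c(\theta)=(1,\theta')'.$$
Here $\theta\in\mathbb R^p$, and $\Gamma_i$ is a $q\times(p+1)$ matrix with $q>p$ and finite second moments. Linear IV, difference GMM, and linear discount factor models have this form. Write $\Gamma=(a,G)=\mathbb E[\Gamma_i]$ and $g(\theta)=\Gamma c(\theta)$. For symmetric $M$, let
$$\Phi(M)=\mathbb E[\Gamma_iM\Gamma_i'],\qquad \Omega(\theta)=\Phi\big(c(\theta)c(\theta)'\big)=\mathbb E[g(X_i,\theta)g(X_i,\theta)'].$$
We write $M\succ0$ for positive definite and $M\succeq 0$ for positive semidefinite.

**Assumption 1.** (i) $G$ has rank $p$. (ii) $\Phi(cc')\succ0$ for every nonzero $c\in\mathbb R^{p+1}$.

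Part (ii) requires the optimal weight to exist at every parameter value, including the limits as $\theta$ diverges. Nothing restricts the distance of $g(\theta)$ from zero.

For a $p\times p$ matrix $S\succeq0$, define
$$\Omega(\theta,S)=\Omega(\theta)+\mathbb E[G_iSG_i'].$$
This is the average of $\Omega(\cdot)$ under any distribution with mean $\theta$ and covariance $S$.

**Definition 1 (Dispersion-Corrected Iteration).** Fix $\kappa\ge0$ and any $W_0\succ0$. For $s=1,2,\dots$, set
$$\begin{aligned}
\theta_s&=\arg\min_\theta\, g(\theta)'W_{s-1}g(\theta), & J_s&=g(\theta_s)'W_{s-1}g(\theta_s),\\
S_s&=\kappa J_s\,(G'W_{s-1}G)^{-1}, & W_s&=\Omega(\theta_s,S_s)^{-1}.
\end{aligned}\tag{1}$$
The sample version replaces expectations by sample averages.

Ordinary iterated GMM is the case $\kappa=0$. To interpret $S_s$, take $p=1$ and a diagonal weight. Then $\theta_s$ is a weighted mean of the estimates from the individual moments, and $S_s/\kappa$ is their weighted variance.

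### 2.2 Distance between Weight Matrices

Rescaling a weight matrix does not change the estimate, so the natural distance ignores scale. For positive definite $W$ and $\widetilde W$, Hilbert's projective metric is
$$d(W,\widetilde W)=\log\frac{\lambda_{\max}(W^{-1}\widetilde W)}{\lambda_{\min}(W^{-1}\widetilde W)}=\log\inf\{v/u:\ uW\preceq\widetilde W\preceq vW,\ u>0\}.$$
It is a complete metric on positive definite matrices taken up to scale, and it is unchanged when both matrices are inverted.

**Definition 2 (Weight Variation).** Let $\bar d=\sup_{\theta,\phi}d\big(\Omega(\theta),\Omega(\phi)\big)$ and $\tau=\tanh(\bar d/4)$.

Assumption 1(ii) and compactness of the unit sphere give $\bar d<\infty$, so $\tau<1$. We have $\tau=0$ exactly when all the $\Omega(\theta)$ are proportional, in which case iterating accomplishes nothing. In an IV model, suppose the conditional second-moment matrix of the outcome and regressors, given the instruments, lies between $\Sigma$ and $k\Sigma$ for a fixed $\Sigma\succ0$. Then $\tau\le(k-1)/(k+1)$.

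## 3 Convergence of Iterated GMM under Misspecification

### 3.1 Global Convergence

**Theorem 1 (Global Convergence).** *Suppose Assumption 1 holds and $\kappa>\tau^2$, which is always true if $\kappa\ge1$. Let*
$$\rho=\frac{\tau}{\min\{1,\sqrt\kappa\}}<1 .$$
*The iteration (1) has exactly one fixed point $(\theta_*,J_*,S_*,W_*)$. For every $W_0\succ0$ and $s\ge1$,*
$$d(W_s,W_*)\le\bar d\,\rho^{\,s-1},\qquad \|\theta_{s+1}-\theta_*\|_A\le\tfrac12\big(e^{\bar d\rho^{\,s-1}}-1\big)\sqrt{J_*},\tag{2}$$
*where $A=G'W_*G$ and $\|x\|_A^2=x'Ax$.*

The proof rests on a block-inverse identity. For a misspecified model,
$$J_s\,(\Gamma'W_{s-1}\Gamma)^{-1}=\begin{pmatrix}1&\theta_s'\\ \theta_s&\theta_s\theta_s'+J_s(G'W_{s-1}G)^{-1}\end{pmatrix}.\tag{3}$$
At $\kappa=1$ the update is therefore, up to scale,
$$W\ \mapsto\ \big[\Phi\big((\Gamma'W\Gamma)^{-1}\big)\big]^{-1}.$$
This map consists of two inversions and two positive linear maps. None of them expands $d$, and $\Phi$ contracts it by the factor $\tau$. The ordinary iteration discards the dispersion term in (3) and loses this structure.

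**Remark 1.** Theorem 1 is algebraic. It uses only that $G$ has full rank and that $\Phi$ is linear and satisfies Assumption 1(ii). It therefore holds in every sample that satisfies Assumption 1, whatever the sample size or the strength of the instruments. It also holds when $\Phi$ is a centered, clustered, or positive definite kernel estimate.

**Remark 2.** Assumption 1(ii) can fail when dummy regressors serve as their own instruments. One can partial them out. Alternatively, suppose only that $G$ has full rank and $\Omega(\theta)\succ0$ at each $\theta$. For $\kappa\ge1$ there is still at most one fixed point, and if it exists the iteration converges to it from every start. We prove this in the Appendix. We do not claim existence in that case.

### 3.2 Failure below the Threshold

Our counterexamples are *stratified IV designs*. A stratum $h$ is drawn uniformly from a finite set, and an instrument $R=\pm1$ is assigned by a fair coin. The outcome is $Y=\beta_h'D+U$, with $U$ independent of $R$ within each stratum. The moment function is $Z(Y-D'\theta)$, where $Z$ is $R$ times the vector of stratum dummies. The instrument is valid, and the only misspecification is that the effect $\beta_h$ varies across strata.

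**Example 1 (Two Strata).** Let $p=1$, $h=\pm1$, and $\beta_h=h\beta$ with $\beta>0$. Suppose
$$\mathbb E[Y^2\mid h]=\mathbb E[D^2\mid h]=1,\qquad \mathbb E[YD\mid h]=h\eta,\qquad \mathbb E[RD\mid h]=b .$$
For any $|\eta|<1$, such a design exists when $b>0$ is small enough. The Appendix shows that $\tau=|\eta|$ and that, for $s\ge2$,
$$\theta_{s+1}=\frac{2\beta\eta\,\theta_s}{1+\kappa\beta^2+(1-\kappa)\theta_s^2}.\tag{4}$$

Take $\beta=1$ and $b=0.4$. With $\eta=5/8$, ordinary iterated GMM converges to $1/2$ or to $-1/2$, according to the sign of the first-step value. With $\eta=-5/8$, it approaches a cycle between these two values. At $\kappa=1$, equation (4) becomes $\theta_{s+1}=\eta\theta_s$. The limit is then zero, the average effect, and the rate $\tau$ of Theorem 1 is attained exactly.

With $\eta=5/8$, the ordinary updating map has slope $0.6$ at both limits. The local contraction condition of Yu and Lee (2026) holds at each of them, so a small spectral radius does not certify uniqueness. Continuous updating does not help either. Its criterion is even in $\theta$ and is lower at $\pm1$ than at zero or at infinity, so it has at least two global minimizers.

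**Theorem 2 (Sharpness of the Threshold).** *Let $0\le\kappa<t^2<1$. There are two stratified IV designs with $p=1$ and $q=2$, satisfying Assumption 1 with $\tau=t$, and a number $\bar\theta>0$, with the following properties whenever $\theta_1\ne0$.*

*(i) In the first design, $\theta_s\to\bar\theta\,\operatorname{sign}(\theta_1)$.*

*(ii) In the second design, $|\theta_s|\to\bar\theta$ and the sign of $\theta_s$ alternates.*

*The two attracting fixed points in (i) and the attracting cycle in (ii) persist under small changes in $(\Gamma,\Phi)$. They are therefore present in the sample iteration with probability approaching one.*

Theorems 1 and 2 together show that *the iteration converges from every start to a unique limit, in all models satisfying Assumption 1, if and only if $\kappa\ge1$.* For a given $\tau$, only the boundary case $\kappa=\tau^2$ is left unclassified.

For the ordinary iteration the failure is much more general. Write its updating map as $T(\phi)=\arg\min_\theta g(\theta)'\Omega(\phi)^{-1}g(\theta)$.

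**Theorem 3 (The Ordinary Iteration Is Unrestricted).** *Let $f$ be any continuous map from the closed unit ball of $\mathbb R^p$ to $\mathbb R^p$. For all $t\in(0,1)$ and $\epsilon>0$, there is a stratified IV design satisfying Assumption 1 with $\tau\le t$ such that*
$$\sup_{\|\phi\|\le1}\|T(\phi)-f(\phi)\|\le\epsilon .$$

For instance, let $f$ be constant on each of $m$ disjoint small balls, with value at that ball's center. By Brouwer's theorem, $T$ then has at least $m$ fixed points. If $f$ instead sends each ball to the center of the next, the iterates circulate through all $m$ balls forever. Both can occur when the optimal weight is arbitrarily close to constant up to scale. The construction uses large differences in effects and a weak first stage.

### 3.3 Relation to Continuous Updating

For the rest of the linear analysis we set $\kappa=1$. For a distribution $\pi$ on $\mathbb R^p$ with finite second moments, define
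$$Q(\pi)=\max_{v\ne0}\ \frac{\int(v'g(\theta))^2\,d\pi(\theta)}{\int v'\Omega(\theta)v\,d\pi(\theta)}.$$
At a point mass this is the CUGMM criterion $g(\theta)'\Omega(\theta)^{-1}g(\theta)$. Unlike that criterion, $Q$ is quasi-convex: the set $\{Q\le t\}$ is given by the linear matrix inequality $\int gg'\,d\pi\preceq t\int\Omega\,d\pi$.

**Proposition 1 (Iteration and Continuous Updating Coincide).** *Suppose Assumption 1 holds and $\kappa=1$.*

*(i) $\min_\pi Q(\pi)=J_*$. The minimum is attained if and only if $\pi$ has mean $\theta_*$ and covariance $S_*$.*

*(ii) Suppose the centered map $\Phi_c(M)=\Phi(M)-\Gamma M\Gamma'$ also satisfies Assumption 1(ii). Then the centered iteration has the same $(\theta_*,S_*)$, and its criterion value $J_c$ satisfies $J_*=J_c/(1+J_c)$.*

Part (i) defines the estimand without reference to an algorithm. It also shows that the estimand is unchanged by nonsingular linear transformations of the moments, including changes of units. Part (ii) carries over the centering invariance that Hansen and Lee (2021) establish for the ordinary iteration.

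## 4 Influence Function Representation and Inference

Let the observations be i.i.d., and let $\widehat\theta$ be the sample fixed point with $\kappa=1$. In this section $g$, $W$, $A$, and $S$ denote population values at the fixed point. Write $g_i=g(X_i,\theta_*)$, $\nu_i=g_i-g$, and $\widetilde G_i=G_i-G$. Consider the following linear system in a vector $\psi_i$ and symmetric matrices $\zeta_i$ and $U_i$:
$$\begin{aligned}
\psi_i&=-A^{-1}\big[G'W\nu_i+\widetilde G_i'Wg-G'WU_iWg\big],\\
\zeta_i&=(2g'W\nu_i-g'WU_iWg)A^{-1}-S\big[\widetilde G_i'WG+G'W\widetilde G_i-G'WU_iWG\big]A^{-1},\\
U_i&=g_ig_i'+G_iSG_i'-W^{-1}+\dot\Omega(\psi_i,\zeta_i),
\end{aligned}\tag{5}$$
where $\dot\Omega(x,H)=\mathbb E[G_jxg_j'+g_jx'G_j'+G_jHG_j']$ for nonrandom $(x,H)$. The first line contains the moment, Jacobian, and weight-matrix channels of Yu and Lee (2026). There is no first-step channel.

Fix constants $C<\infty$ and $\epsilon>0$. Let $\mathcal P$ be the class of distributions with
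$$\mathbb E\|\Gamma_i\|^{4+\epsilon}\le C,\qquad \lambda_{\min}(G'G)\ge1/C,\qquad \min_{\|c\|=1}\lambda_{\min}\big(\Phi(cc')\big)\ge1/C .$$
Since $C$ is arbitrary, the class imposes no smallness condition on $g$.

**Theorem 4 (Inference under Arbitrary Misspecification).**

*(i) On the set where Assumption 1 holds, $(\theta_*,S_*,W_*)$ is a real-analytic function of the first and second moments of $\Gamma_i$, and (5) has a unique solution. Uniformly over $\mathcal P$,*
$$\sqrt n(\widehat\theta-\theta_*)=\frac1{\sqrt n}\sum_{i=1}^n\psi_i+o_p(1).$$

*(ii) Let $\widehat\psi_i$ solve the sample version of (5), and let $\widehat\sigma_k^2=n^{-1}\sum_i\widehat\psi_{ik}^2$. Then $\sqrt n(\widehat\theta_k-\theta_{*k})/\widehat\sigma_k\to N(0,1)$ in distribution, uniformly over those $P\in\mathcal P$ with $\mathbb E[\psi_{ik}^2]\ge1/C$. The same holds with $\widehat\theta$ replaced by the $s_n$-step estimate from any data-dependent initial weight, provided $s_n/\log n\to\infty$.*

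*(iii) Suppose $P\in\mathcal P$ is correctly specified. Then $\psi_i=-A^{-1}G'Wg_i$ with $W=\Omega(\theta_*)^{-1}$, so $\widehat\theta$ is efficient, and $n\widehat J_*\to\chi^2_{q-p}$ in distribution. Every fixed point of the ordinary sample iteration differs from $\widehat\theta$ by $O_p(n^{-3/2})$.*

By part (iii), the correction has no effect at orders $n^{-1/2}$ and $n^{-1}$ when the model is correct. The sensitivity and informativeness measures of Yu and Lee (2026) are the coefficients and the $R^2$ from projecting $\psi_{ik}$ on $\nu_i$. For the corrected estimator they require no contraction assumption and do not depend on the starting weight.

## 5 Nonlinear Moment Conditions

Now let $g(X_i,\theta)$ be a general moment function, with mean $g(\theta)$ and second-moment matrix $\Omega(\theta)$. A mean and a covariance no longer determine the average of $\Omega$, so we iterate on a distribution over the parameter space.

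**Assumption 2.** (i) $\Theta\subset\mathbb R^p$ is compact and convex with nonempty interior. (ii) $g(X_i,\cdot)$ is Lipschitz on $\Theta$, and its Lipschitz constant and supremum norm have finite fourth moments. (iii) $\Omega(\theta)\succ0$ on $\Theta$.

Define $\bar d<\infty$ as before, with the supremum taken over $\Theta$. Fix an integer $r\ge p/2$, and let $\otimes r$ denote the $r$th Kronecker power. From any initial distribution $\pi_0$, such as a point mass at a first-step estimate, set
$$\Sigma_{s-1}=\int\Omega(\theta)^{\otimes r}\,d\pi_{s-1},\qquad d\pi_s(\theta)\propto\frac{d\theta}{(g(\theta)^{\otimes r})'\,\Sigma_{s-1}^{-1}\,g(\theta)^{\otimes r}},\qquad W_s=\Big(\int\Omega(\theta)\,d\pi_s\Big)^{-1}.\tag{6}$$
If $g$ has a zero, let $\pi_s$ be a point mass at a zero instead. For $p\le2$ one may take $r=1$, and the density is then the reciprocal of the current GMM criterion.

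**Theorem 5 (Global Convergence in Nonlinear Models).** *Suppose Assumption 2 holds and the observations are i.i.d.*

*(i) If $g$ has no zero in $\Theta$, then (6) has exactly one fixed point $(\pi_*,W_*)$. From every $\pi_0$,*
$$d(W_s,W_*)\le r\bar d\,\{\tanh(r\bar d/4)\}^{s-1}.$$
*The sample fixed point $\widehat W_*$ is asymptotically linear, with a square-integrable influence function.*

*(ii) If $g$ has a unique zero $\theta_0$, interior to $\Theta$, then $\widehat W_*\to\Omega(\theta_0)^{-1}$ in probability.*

Under the usual conditions for fixed-weight GMM, the estimator with weight $\widehat W_*$ is thus efficient when the model is correct. When it is not, the estimator is covered by Proposition 1(ii) of Yu and Lee (2026).

This result is weaker than the linear one in two ways. The weight depends on $r$ and on the parametrization of $\Theta$. Also, a nonlinear criterion can have several minimizers even at a fixed weight, and Theorem 5 does not rule that out.

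## 6 Conclusion

The restriction to mild misspecification in the theory of iterated GMM comes from evaluating the weight at a single parameter value when the moments disagree about that value. Carrying the disagreement into the next weight gives, in every nondegenerate linear model, one estimand that is reached from every start. The multiplier $\kappa=1$ is the smallest with this property, and it costs no efficiency under correct specification. The limit is still a pseudo-true value, and its economic meaning depends on the application. Our inference results assume strong identification and a fixed number of moments, although the convergence results need neither.

## A Appendix: Proofs

We use three facts about $d$.

First, $d(X,Y)\le\delta$ if and only if
$$(v'Xv)(w'Yw)\le e^\delta(w'Xw)(v'Yv)\quad\text{for all }v,w.\tag{A1}$$
This condition is bilinear in $(X,Y)$. Hence any two mixtures of the matrices $\Omega(\theta)$ are within distance $\bar d$.

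Second, the formula $d(x,y)=\log\inf\{v/u:ux\le y\le vx\}$ also defines $d$ on strictly positive continuous functions on $\Theta$.

Third, an order-preserving map between these cones that is homogeneous of degree one does not increase $d$.

The first lemma is Birkhoff's theorem, with a short proof for completeness.

**Lemma 1.** *Let $\mathcal C$ be the cone of positive definite matrices of a given order, or of strictly positive continuous functions on $\Theta$. Let $L$ be a linear map from $\mathcal C$ into the positive definite matrices, with $d(Lx,Ly)\le\bar\delta$ for all $x,y\in\mathcal C$. Then $d(Lx,Ly)\le\tanh(\bar\delta/4)\,d(x,y)$.*

*Proof.* Take $\delta>d(x,y)$. Rescale $y$ so that $x_1=y-x$ and $x_2=e^\delta x-y$ lie in $\mathcal C$. Then $(e^\delta-1)x=x_1+x_2$ and $(e^\delta-1)y=e^\delta x_1+x_2$. For $v\ne0$, let $u(v)=\log\{v'(Lx_1)v/v'(Lx_2)v\}$. The range of $u$ has length at most $\bar\delta$. With $\ell$ the logistic function,
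$$\log\frac{v'(Ly)v}{v'(Lx)v}=\log\frac{e^{\delta+u(v)}+1}{e^{u(v)}+1}=\int_0^\delta\ell\big(t+u(v)\big)\,dt .$$
Since $\max_z\{\ell(z+\bar\delta)-\ell(z)\}=\tanh(\bar\delta/4)$, the left side varies over $v$ by at most $\delta\tanh(\bar\delta/4)$. Let $\delta$ decrease to $d(x,y)$. ∎

Define
$$M(\theta,S)=\begin{pmatrix}1&\theta'\\ \theta&\theta\theta'+S\end{pmatrix},$$
so that $\Omega(\theta,S)=\Phi(M(\theta,S))$. Every positive definite matrix of order $p+1$ is a multiple of a unique $M(\theta,S)$ with $S\succ0$.

**Lemma 2.** *For $\kappa>0$ and $S,\widetilde S\succ0$,*
$$d\big(M(\theta,\kappa S),M(\widetilde\theta,\kappa\widetilde S)\big)\le\max\{1,\kappa^{-1/2}\}\ d\big(M(\theta,S),M(\widetilde\theta,\widetilde S)\big).$$

*Proof.* Write $\operatorname{osc}(H)=\lambda_{\max}(H)-\lambda_{\min}(H)$. This is a seminorm on symmetric matrices, invariant under orthogonal conjugation. Define the length of a smooth path $M_u$, $u\in[0,1]$, of positive definite matrices as $\int_0^1\operatorname{osc}(M_u^{-1}\dot M_u)\,du$.

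The derivative of $\log(v'M_uv/w'M_uw)$ is at most the integrand, so by (A1) the length is at least $d(M_0,M_1)$. Equality holds for the straight segment. To see this, use a congruence to make $M_0=I$ and $M_1=\operatorname{diag}(\lambda_j)$. The eigenvalues of $M_u^{-1}\dot M_u$ are $(\lambda_j-1)/\{1+u(\lambda_j-1)\}$. They are increasing in $\lambda_j$ and integrate to $\log\lambda_j$.

Now write the segment from $M(\theta,S)$ to $M(\widetilde\theta,\widetilde S)$ as $M_u=M(\theta_u,S_u)$. We have $M_u=L_uL_u'$ with $L_u=\begin{pmatrix}1&0\\ \theta_u&S_u^{1/2}\end{pmatrix}$. Direct calculation gives
$$H_u:=L_u^{-1}\dot M_u(L_u')^{-1}=\begin{pmatrix}0&\dot\theta_u'S_u^{-1/2}\\ S_u^{-1/2}\dot\theta_u&S_u^{-1/2}\dot S_uS_u^{-1/2}\end{pmatrix},$$
and $H_u$ has the same eigenvalues as $M_u^{-1}\dot M_u$.

For the path $M(\theta_u,\kappa S_u)$, the off-diagonal blocks of $H_u$ are multiplied by $t=\kappa^{-1/2}$ and the diagonal blocks are unchanged. The resulting matrix is
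$$\tfrac{1+t}2H_u+\tfrac{1-t}2EH_uE,\qquad E=\operatorname{diag}(-1,I_p).$$
Its oscillation is at most $\big(\tfrac{1+t}2+\tfrac{|1-t|}2\big)\operatorname{osc}(H_u)=\max\{1,t\}\operatorname{osc}(H_u)$. Integrate over $u$. ∎

**Proof of Theorem 1.** For $W\succ0$, let $\theta_W=-(G'WG)^{-1}G'Wa$, $J_W=g(\theta_W)'Wg(\theta_W)$, and $S_W=J_W(G'WG)^{-1}$. The iteration is $W_s=\mathcal H(W_{s-1})$, where
$$\mathcal H(W)=\Omega(\theta_W,\kappa S_W)^{-1}.$$
The map $\mathcal H$ is unchanged when $W$ is rescaled.

If $g(\theta_0)=0$ for some $\theta_0$, then $\theta_W=\theta_0$ and $S_W=0$ for every $W$. The map $\mathcal H$ is constant, and the theorem is immediate.

Otherwise $\Gamma$ has full column rank, so $K_W=\Gamma'W\Gamma\succ0$. The Schur complement of $G'WG$ in $K_W$ is $J_W$. Block inversion gives $J_WK_W^{-1}=M(\theta_W,S_W)$, which is (3). Therefore
$$d\big(M(\theta_W,S_W),M(\theta_{\widetilde W},S_{\widetilde W})\big)=d(K_W,K_{\widetilde W})\le d(W,\widetilde W).$$
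Each $\Omega(\theta,S)$ is a mixture of the matrices $\Omega(\phi)$. Lemma 1 thus applies to $\Phi$ with $\bar\delta=\bar d$. Combining it with Lemma 2,
$$d\big(\mathcal H(W),\mathcal H(\widetilde W)\big)\le\tau\max\{1,\kappa^{-1/2}\}\,d(W,\widetilde W)=\rho\,d(W,\widetilde W).\tag{A2}$$

Banach's theorem gives a unique fixed point up to scale. Since $\mathcal H$ ignores scale, there is exactly one $W_*$ with $\mathcal H(W_*)=W_*$. Both $W_1^{-1}$ and $W_*^{-1}$ are mixtures of the $\Omega(\phi)$, so $d(W_1,W_*)\le\bar d$. This proves the first bound in (2).

The second bound follows from the inequality
$$\|\theta_W-\theta_*\|_A\le\tfrac12\big(e^{d(W,W_*)}-1\big)\sqrt{J_*}\qquad\text{for all }W\succ0.\tag{A3}$$
To prove it, transform the moments so that $W_*=I$. Scale $W$ so that $I\preceq W\preceq e^\delta I$, where $\delta=d(W,W_*)$. Put $g=g(\theta_*)$ and $x=G(\theta_W-\theta_*)$. The two first-order conditions give $x'g=0$ and $x'W(g+x)=0$. Hence
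$$\|x\|^2\le x'Wx=-x'\big(W-\tfrac{1+e^\delta}2I\big)g\le\tfrac12(e^\delta-1)\|x\|\,\|g\|.\qquad∎$$

**Proof of Remark 2.** The correctly specified case is as above, so suppose the model is misspecified. Take $M,\widetilde M\succ0$ at distance $\delta>0$. Scale them so that $\widetilde M-M\succeq0$ and $e^\delta M-\widetilde M\succeq0$. These two differences sum to $(e^\delta-1)M$, so one of them has a positive upper-left entry. It therefore dominates a positive multiple of some $c(\theta)c(\theta)'$, and its image under $\Phi$ is positive definite. Thus $d(\Phi(M),\Phi(\widetilde M))<\delta$.

For $\kappa\ge1$, the other steps of $\mathcal H$ do not expand $d$. So $\mathcal H$ strictly reduces every positive distance, which gives uniqueness. If $W_*$ exists, then $d(W_s,W_*)$ decreases, and the orbit is relatively compact up to scale. By continuity, any cluster point $W$ satisfies $d(\mathcal H(W),W_*)=d(W,W_*)$. Hence $d(W,W_*)=0$, and $W_s\to W_*$. ∎

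**A family of stratified designs.** For each stratum choose $\eta_h,b_h,\beta_h\in\mathbb R^p$ with $\|\eta_h\|<1$. Let
$$\begin{pmatrix}Y\\D\end{pmatrix}=m_hR+e,\qquad m_h=\begin{pmatrix}\beta_h'b_h\\ b_h\end{pmatrix},\qquad e\mid h,R\ \sim\ N\!\left(0,\begin{pmatrix}1&\eta_h'\\ \eta_h&I_p\end{pmatrix}-m_hm_h'\right).$$
The covariance is positive definite when $b_h$ is small enough. The error $U=Y-\beta_h'D$ is a function of $(e,h)$, so it is independent of $R$ within strata. With $q$ strata, the matrix $\Omega(\theta,S)$ is diagonal, and
$$g_h(\theta)=\frac{b_h'(\beta_h-\theta)}q,\qquad \Omega_{hh}(\theta,S)=\frac{1+\|\theta\|^2-2\eta_h'\theta+\operatorname{tr}S}q.\tag{A4}$$
Assumption 1 holds if $q>p$ and the $b_h$ span $\mathbb R^p$.

If every $\|\eta_h\|\le t$, then $q\,\Omega_{hh}(\theta)/(1+\|\theta\|^2)\in[1-t,1+t]$. Hence $\bar d\le2\log\frac{1+t}{1-t}$, which is equivalent to $\tau\le t$.

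**Derivation of Example 1 and proof of Theorem 2.** Take $h=\pm1$, $\eta_h=h\eta$, $b_h=b$, and $\beta_h=h\beta$. Comparing $\Omega(1)$ with $\Omega(-1)$ shows that the bound on $\bar d$ is attained, so $\tau=|\eta|$. For $\beta=1$, the covariance of $e$ is positive definite when $2b^2-1<\eta<1$. This covers the numerical values in the example.

For $s\ge1$ the weight $W_s$ is diagonal. By (A4), $\theta_{s+1}$ is the mean of the values $h\beta$ with weights proportional to $1/\Omega_{hh}(\theta_s,S_s)$, and $S_{s+1}$ is $\kappa$ times their weighted variance. Thus
$$\theta_{s+1}=\frac{2\beta\eta\,\theta_s}{1+\theta_s^2+S_s},\qquad S_{s+1}=\kappa(\beta^2-\theta_{s+1}^2),\tag{A5}$$
which gives (4).

For $\beta=1$, the CUGMM criterion is proportional to $\sum_h(h-\theta)^2/(1+\theta^2-2h\eta\theta)$. This sum equals $2$ at zero and at infinity, and equals $2/(1+\eta)$ at $\pm1$.

Now let $\eta=\pm t$ with $t>\sqrt\kappa$. Choose $\beta$ with $2\beta t>1+\kappa\beta^2$. For $\kappa>0$ take $\beta=\kappa^{-1/2}$, and for $\kappa=0$ take $\beta=1/t$. Put
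$$\alpha=\frac{2\beta t}{1+\kappa\beta^2}>1,\qquad \gamma=\frac{1-\kappa}{1+\kappa\beta^2}>0 .$$
If $\theta_1\ne0$, then every $\theta_s$ is nonzero by (A5). For $s\ge2$, the variable $y_s=\log|\theta_s|$ follows
$$y_{s+1}=y_s+\log\alpha-\log(1+\gamma e^{2y_s}).$$
This map has derivative in $(-1,1)$ everywhere. It has the fixed point $\log\bar\theta$, where $\bar\theta^2=(\alpha-1)/\gamma$. The orbit stays in a compact interval on which the map is a contraction, so $|\theta_s|\to\bar\theta$. By (A5), the sign is constant if $\eta=t$ and alternates if $\eta=-t$.

Finally, the update of $(\theta,S)$ is a rational function of $(\theta,S,\Gamma,\Phi)$, and by (A5) its derivative in $(\theta,S)$ has rank one. In case (i) the eigenvalues at each fixed point are $0$ and $(2-\alpha)/\alpha\in(-1,1)$. In case (ii) the second iterate has eigenvalues $0$ and $\{(2-\alpha)/\alpha\}^2$. The implicit function theorem and continuity of eigenvalues give persistence. The law of large numbers then gives the sample statement. ∎

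**Proof of Theorem 3.** For $\|\eta\|\le t$, let $w_\eta(\phi)=1/(1+\|\phi\|^2-2\eta'\phi)$. Then
$$\frac{w_\eta(\phi)}{w_0(\phi)}=\frac1{1-\eta'u(\phi)},\qquad u(\phi)=\frac{2\phi}{1+\|\phi\|^2}.$$

These ratios span a dense subspace of the continuous functions on the closed unit ball. Indeed, suppose a finite signed measure annihilates all of them. Expanding in powers of $\eta$ shows that it annihilates every polynomial in $u(\phi)$. Since $u$ is injective on the ball, these polynomials are dense by the Stone–Weierstrass theorem. The measure is therefore zero.

Choose $\eta_1,\dots,\eta_N$ with $\|\eta_l\|\le t$ and $\gamma_1,\dots,\gamma_N\in\mathbb R^p$, with $N\ge1$, so that $\sum_l\gamma_lw_{\eta_l}/w_0$ is uniformly within $\epsilon/2$ of $f$. Set $\eta_0=0$. Use strata $h=(j,l)$ for $j=1,\dots,p$ and $l=0,\dots,N$, with $\eta_h=\eta_l$. With $e_j$ the $j$th unit vector and $b,\xi>0$, let
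$$(b_h,\beta_h)=(b\,e_j,\ 0)\quad\text{if }l=0,\qquad (b_h,\beta_h)=(b\xi\,e_j,\ \xi^{-2}\gamma_{lj}\,e_j)\quad\text{if }l\ge1 .$$
By (A4), the GMM problem separates across the coordinates of $\theta$, and
$$T(\phi)=\frac{\sum_{l\ge1}\gamma_l\,w_{\eta_l}(\phi)}{w_0(\phi)+\xi^2\sum_{l\ge1}w_{\eta_l}(\phi)}.$$
This expression does not depend on $b$. Choose $\xi$ so small that $T$ is uniformly within $\epsilon$ of $f$. Then choose $b$ so small that the design exists. ∎

**Proof of Proposition 1.** Under correct specification, $Q(\pi)=0$ exactly when $\pi$ is the point mass at the zero of $g$, and both claims are immediate. Suppose then that $\Gamma$ has full column rank.

(i) Let $M=\int c(\theta)c(\theta)'\,d\pi$ and $K(M)=\Gamma'\Phi(M)^{-1}\Gamma\succ0$. Then
$$Q(\pi)=\lambda_{\max}\big(\Phi(M)^{-1}\Gamma M\Gamma'\big)=\lambda_{\max}\big(K(M)^{1/2}MK(M)^{1/2}\big)>0,$$
so $M\preceq Q(\pi)K(M)^{-1}$. At $M_*=M(\theta_*,S_*)$, identity (3) gives $K(M_*)=J_*M_*^{-1}$. Hence $Q(\pi)=J_*$ when $M=M_*$.

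If $M\ne M_*$, let $k$ be the smallest number with $M\preceq kM_*$. Both matrices have upper-left entry one, so $kM_*-M$ is nonzero. Assumption 1(ii) then gives $\Phi(M)\prec k\Phi(M_*)$, and hence $K(M)^{-1}\prec kM_*/J_*$. It follows that
$$M\prec k\,\frac{Q(\pi)}{J_*}\,M_* .$$
Minimality of $k$ forces $Q(\pi)>J_*$.

(ii) By Theorem 1, the centered iteration has a fixed point $M$. It satisfies $K_c(M)^{-1}=M/J_c$, where $K_c(M)=\Gamma'\Phi_c(M)^{-1}\Gamma$. The Woodbury formula gives
$$K(M)^{-1}=K_c(M)^{-1}+M=(1+1/J_c)M .$$
By (3), $M$ is also a fixed point of the uncentered iteration, with $1/J_*=1+1/J_c$. Uniqueness gives $M=M_*$. ∎

**Proof of Theorem 4.** (i) Let $m_i$ collect the entries of $\Gamma_i$ and their distinct pairwise products, and let $m=\mathbb E[m_i]$. Any vector $m$ of this dimension determines a pair $(\Gamma,\Phi)$. The set $\mathcal M$ of vectors for which Assumption 1 holds is open. By Remark 1, Theorem 1 applies throughout $\mathcal M$. The map $\mathcal H(W;m)$ is rational and has no pole for $W\succ0$ and $m\in\mathcal M$.

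Since $\mathcal H$ is smooth and ignores scale, $\|\mathcal H(W)-W_*\|\le C_1d(W,W_*)$ when $d(W,W_*)$ is small. Inequality (A2), which holds trivially under correct specification, then yields
$$\|\mathcal H^s(W)-W_*\|\le C_2\,\tau^{s-1}\|W-W_*\|$$
for all $s\ge 1$ and all $W$ in a fixed neighborhood of $W_*$. The $s$th power of $\partial\mathcal H/\partial W$ at $W_*$ therefore has norm at most $C_2\tau^{s-1}$. So this derivative has spectral radius at most $\tau<1$.

The analytic implicit function theorem gives a local analytic branch of fixed points. By uniqueness, this branch is $W_*(m)$. Hence $\theta_*(m)$ and $S_*(m)$ are analytic as well.

Now differentiate the relations
$$G'Wg(\theta)=0,\qquad S=\{g(\theta)'Wg(\theta)\}A^{-1},\qquad W^{-1}=\Omega(\theta,S)$$
in the direction $m_i-m$. Write $\psi_i$, $\zeta_i$, and $U_i$ for the derivatives of $\theta$, $S$, and $W^{-1}$. The derivative of $W$ is $-WU_iW$. The term in $\psi_i$ drops out of the derivative of $g'Wg$ because $G'Wg=0$. This gives (5). After the first two lines are substituted into the third, the system is the linearization of $W=\mathcal H(W;m)$, so its solution is unique. In particular, $\psi_i=\{\partial\theta_*/\partial m'\}(m_i-m)$.

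The vectors $m(P)$, $P\in\mathcal P$, lie in a compact subset of $\mathcal M$. On a neighborhood of this subset, $\theta_*(\cdot)$ has bounded first and second derivatives. Also, $\widehat m-m=O_p(n^{-1/2})$ uniformly. Since $\widehat\theta=\theta_*(\widehat m)$, Taylor's theorem gives the expansion.

(ii) The $m_i$ have uniformly bounded moments of order $2+\epsilon/2$. Lyapunov's theorem therefore applies along any sequence in the class, and the sample covariance of $m_i$ is uniformly consistent. The estimated influence function is $\{\partial\theta_*(\widehat m)/\partial m'\}(m_i-\widehat m)$, so $\widehat\sigma_k^2$ is uniformly consistent too.

On a compact neighborhood of the set of $m(P)$, the quantities $\bar d$, $J_*$, and $\|A^{-1}\|$ are bounded, and $\tau\le\tau_0<1$. By (2), the $s_n$-step estimate differs from $\widehat\theta$ by $O_p(\tau_0^{s_n})=o_p(n^{-1/2})$, uniformly over initial weights.

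(iii) If $g=0$, then $S=0$ and $W=\Omega(\theta_*)^{-1}$, and the first line of (5) reduces to the stated expression. By continuity, $\widehat W_*$ converges in probability to the efficient weight. The $\chi^2$ limit is then that of Hansen (1982). In particular, $\widehat J_*$ and $\widehat S_*$ are $O_p(n^{-1})$.

Let $\widetilde\theta$ be any fixed point of the ordinary sample iteration, with weight $\widetilde W=\widehat\Omega(\widetilde\theta)^{-1}$. The distance $d(\widetilde W,\widehat W_*)$ is at most the sample value of $\bar d$, so (A3) gives $\|\widetilde\theta-\widehat\theta\|=O_p(n^{-1/2})$. Smoothness of $\widehat\Omega(\theta,S)$ then gives $d(\widetilde W,\widehat W_*)=O_p(\|\widetilde\theta-\widehat\theta\|+n^{-1})$. Applying (A3) again,
$$\|\widetilde\theta-\widehat\theta\|\le O_p(n^{-1/2})\big(\|\widetilde\theta-\widehat\theta\|+n^{-1}\big).$$
Hence $\|\widetilde\theta-\widehat\theta\|=O_p(n^{-3/2})$. ∎

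**Proof of Theorem 5.** (i) For $\Sigma\succ0$ of order $q^r$, define
$$f_\Sigma(\theta)=\frac1{(g(\theta)^{\otimes r})'\,\Sigma^{-1}g(\theta)^{\otimes r}},\qquad \Psi(\Sigma)=\frac{\int\Omega(\theta)^{\otimes r}f_\Sigma(\theta)\,d\theta}{\int f_\Sigma(\theta)\,d\theta}.$$
Then $\Sigma_s=\Psi(\Sigma_{s-1})$. Since $g$ has no zero, $f_\Sigma$ is positive and continuous. The map $\Sigma\mapsto f_\Sigma$ is order-preserving and homogeneous of degree one, so it does not increase $d$.

Taking an $r$th Kronecker power multiplies $d$ by $r$. By (A1), the linear map $f\mapsto\int\Omega^{\otimes r}f\,d\theta$ therefore has an image of diameter at most $r\bar d$. Lemma 1 shows that $\Psi$ is a contraction with factor $\tanh(r\bar d/4)$. As in the proof of Theorem 1, it has exactly one fixed point $\Sigma_*$, and $d(\Sigma_0,\Sigma_*)\le r\bar d$. The rate follows from
$$d(W_s,W_*)\le d(f_{\Sigma_{s-1}},f_{\Sigma_*})\le d(\Sigma_{s-1},\Sigma_*).$$

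Next regard $\Psi$ as a function of $(\Sigma,g,\Omega)$, where $g$ and $\Omega$ are continuous functions on $\Theta$ under the supremum norm. It is built from bounded multilinear maps, matrix inversion, and reciprocals of positive functions, so it is Fréchet smooth. The argument in the proof of Theorem 4(i) shows that $\partial\Psi/\partial\Sigma$ has spectral radius below one at $\Sigma_*$. The implicit function theorem and uniqueness make $\Sigma_*$, and hence $W_*$, a smooth function of $(g,\Omega)$.

Both $g(X_i,\theta)$ and its outer product are Lipschitz in $\theta$, with square-integrable Lipschitz constants. These classes are therefore Donsker (van der Vaart, 1998, Example 19.7), and $(\widehat g-g,\widehat\Omega-\Omega)=O_p(n^{-1/2})$ in the supremum norm. A first-order expansion of $W_*$ gives asymptotic linearity. The influence function is bounded by a multiple of $1+\sup_\theta\|g(X_i,\theta)\|^2$, which is square integrable.

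(ii) If $\widehat g$ has zeros, they converge to $\theta_0$ by uniform convergence. Suppose it has none. With probability approaching one, the eigenvalues of $\widehat\Omega(\theta)$ lie in a fixed interval $[1/C_3,C_3]$ for all $\theta$. For any $\delta>0$ we then have
$$\widehat\pi_*\big(\|\theta-\theta_0\|>\delta\big)\le C_3^{2r}\ \frac{\int_{\|\theta-\theta_0\|>\delta}\|\widehat g(\theta)\|^{-2r}\,d\theta}{\int_\Theta\|\widehat g(\theta)\|^{-2r}\,d\theta}.$$
The numerator is $O_p(1)$, because $\theta_0$ is the only zero of $g$. The denominator is at least
$$\int_\Theta\big(C_4\|\theta-\theta_0\|+\epsilon_n\big)^{-2r}\,d\theta,$$
where $C_4$ is the Lipschitz constant of $g$ and $\epsilon_n=\sup_\theta\|\widehat g(\theta)-g(\theta)\|=o_p(1)$. This integral diverges in probability, since $2r\ge p$ and $\theta_0$ is interior. Thus $\widehat\pi_*$ concentrates at $\theta_0$. Uniform convergence of $\widehat\Omega$ gives $\widehat W_*\to\Omega(\theta_0)^{-1}$ in probability. ∎
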